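# A Universal Sensitivity Attack and the Limits of Watermarking Under Detector Access

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study watermark detection when the attacker may submit signals to the detector and observe its decisions. Detectors designed to resist such sensitivity attacks have so far been broken one at a time. We prove that, for an $n$-dimensional Gaussian covertext, a single attack breaks all of them. Given one marked signal and $O(n^2)$ binary answers, it removes the watermark at any squared-error distortion above four times the embedding distortion. The attack knows nothing about the embedder, the detector or the key. The detector may be randomized and arbitrarily complex, provided that its false-positive probability tends to zero. We then show that the distortion is optimal to within the factor four, and that the order $n^2$ is optimal. Thus a secret key, which otherwise protects an arbitrarily weak watermark against distortion as large as the covertext power, is worth at most about 6 dB once the detector can be queried.

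## 1 Introduction

A watermark is useful only if someone can check for it. In copy control the detector is built into the player, and in content authentication it is offered as a service. In both cases the attacker can use it too. This work asks how much robustness can survive such access.

Consider the following system. A Gaussian covertext $X\in\mathbb R^n$ and a secret key $K$ are mapped to a stegotext $Y$ with $\|Y-X\|^2\le nD_e$. A detector that knows $K$ accepts or rejects its input, and it must rarely accept an unmarked covertext. The attacker receives $Y$, runs the detector on signals of its choice, and outputs a forgery $Z$ with $\|Z-Y\|^2\le nD_a$. It succeeds if $Z$ is rejected.

The information-theoretic literature mostly treats attackers who make no queries. Merhav and Sabbag [1] found optimal embedders and decision regions for detectors restricted to empirical statistics, including the case of worst-case attack channels. Their Gaussian model was developed further in [2], and Cohen and Lapidoth [3] solved the Gaussian multi-bit game. Without queries the key is very powerful: for a white covertext and any $D_e>0$, the mark survives distortion as large as the covertext power. The last section of [1] observes that an attacker who could imitate the detector would be more dangerous.

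Cox and Linnartz [4] showed in 1997 that queries defeat the correlation detector. Randomized thresholds [5], [6] and fractal decision boundaries [7] were proposed in response, and stronger attacks followed [8], [9]. Similar attacks are now applied to neural classifiers and watermarks [10], [11]. Their guarantees assume a parametric or smooth decision boundary. The known general removal theorems do not give distortion comparable to $D_e$. That of [12] preserves an abstract notion of quality, and that of [13] needs a noise variance per sample comparable to the energy of the entire watermark. In the other direction, Lee and Chang [14] recently used cryptography to obtain security against adaptive queries for *generative* watermarks, where there is no covertext to stay close to. To our knowledge, it has remained open whether some detector can resist all polynomial-query attacks on a Gaussian covertext when $D_a\gg D_e$.

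We show that none can. In Section 2 we construct an attack with $O(n^2)$ queries whose mean distortion is essentially at most $4D_e$ against every system (Theorem 1). Section 3 discusses variations. In Section 4 we deduce that every system fails under the strict distortion constraint whenever $D_a>4D_e$ (Theorem 2). In Section 5 we show that the constant $4$ cannot be replaced by any number below $1$, and that $o(n^2)$ queries do not suffice (Theorems 3 and 4).

The attack buries the stegotext in noise and then takes the same noise out again in small steps, letting the detector steer each step slightly. Several ingredients have precedents. Steering a random process by the conditional probability of a target set underlies computational concentration of measure [15], [16] and classifier guidance [17]. The concentration results start from a typical sample of the reference distribution, whereas our attack starts inside a set that may have exponentially small probability. The martingale property and the entropy bound in Lemma 1 are discrete versions of known properties of the Föllmer drift; see [18], [19].

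## 2 Basic Derivation

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\mathcal D(\cdot\|\cdot)$ for the Kullback–Leibler divergence in nats. The Wasserstein distance $W(\mu,\nu)$ is the minimum of $(E\|Y-X\|^2)^{1/2}$ over couplings of $Y\sim\mu$ and $X\sim\nu$. The letters $N$ and $H$, with or without indices and primes, denote fresh standard Gaussian vectors in $\mathbb R^n$.

The covertext has law $\gamma=\mathcal N(0,\Sigma)$, where $\kappa^{-1}I\preceq\Sigma\preceq I$ and $\kappa$ is fixed. The upper bound only fixes the units. A *system* consists of:

- a key $K$ of any size, independent of $X$;
- an embedder $Y=f_n(X,K)$ with $\|Y-X\|^2\le nD_e$, whose private randomness may be included in $K$;
- a measurable detector $\varphi_K:\mathbb R^n\to[0,1]$.

Each time the detector is given $z$, it accepts with probability $\varphi_K(z)$, using fresh randomness. A *$q$-query attack* receives $Y$, calls the detector adaptively at most $q$ times, and outputs $Z$. The error probabilities are
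$$P_{fp}=E\varphi_K(X),\qquad P_{fn}=1-E\varphi_K(Z).$$

In this section the key is fixed. We therefore deal with one function $\varphi$ and one stegotext law $\mu$, and the distortion constraint gives $W(\mu,\gamma)^2\le nD_e$.

Define the commuting symmetric matrices
$$R_t=e^{-t\Sigma^{-1}},\qquad S_t=\big[\Sigma(I-R_t^2)\big]^{1/2},$$
and let $\mu_t$ be the law of $R_tY+S_tN$ for $Y\sim\mu$. This is the Ornstein–Uhlenbeck flow, which preserves $\gamma$. If $\mu$ has a finite second moment, then $\mathcal D(\mu_t\|\gamma)$ is non-increasing, and the evolution variational inequality [20, Ch. 11] states that
$$\tfrac12\tfrac{d}{dt}W(\mu_t,\gamma)^2\le-\mathcal D(\mu_t\|\gamma)$$
for almost every $t>0$. Consequently,
$$\int_0^\infty\mathcal D(\mu_t\|\gamma)\,dt\le\frac{W(\mu,\gamma)^2}{2},\qquad \mathcal D(\mu_\tau\|\gamma)\le\frac{W(\mu,\gamma)^2}{2\tau}.\tag{1}$$

### 2.1 The Attack

The attack has four parameters, $\tau,b\in(0,1)$ and $T,\eta>0$, which do not depend on $n$. Put
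$$a=\sqrt{1-b^2},\quad L=\eta n,\quad \delta=\frac{2b}{L},\quad h=\tau\delta^2,\quad m=\lceil T/h\rceil,\quad t_j=\tau+jh,$$
and
$$R=R_h,\qquad S=S_h,\qquad M_j=SR_{t_j}S_{t_{j+1}}^{-1},\qquad B_j=M_j/\delta .$$
Every eigenvalue $\omega$ of $\Sigma^{-1}$ satisfies $(1-e^{-2\omega h})/(e^{2\omega t_j}-1)\le h/\tau$. Hence
$$\|M_j\|\le\|SR_{t_j}S_{t_j}^{-1}\|\le\delta,\tag{2}$$
and in particular $\|B_j\|\le1$.

**Forward pass.** Let $Y_0=R_\tau Y+S_\tau N$. For $j=0,\dots,m-1$, let $Y_{j+1}=RY_j+SN$, with a fresh $N$ each time, and record
$$\xi_j=S^{-1}(Y_j-RY_{j+1}).$$

**Backward pass.** Draw $Z_m\sim\gamma$ independently. Once $Z_j$ is available, define the displacement
$$w_j=aY_j-Z_j-R^{m-j}(aY_m-Z_m),\tag{3}$$
so that $w_m=0$. For $j=m-1,\dots,0$, perform the following round.

1. Let $G_j=B_jH_j+(I-B_j^2)^{1/2}H_j'$, and query the detector at $R_{t_{j+1}}Z_{j+1}+S_{t_{j+1}}G_j$.
2. Set $\zeta_j=-H_j$ if it accepts, and $\zeta_j=H_j$ if it rejects.
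3. Let $\Pi_j$ be the orthogonal projection onto the span of the single vector $SRw_{j+1}$, and let $Q_j=I-\Pi_j$. Set
$$Z_j=RZ_{j+1}+S\big[Q_j(a\xi_j+b\zeta_j)+\Pi_jN_j\big].\tag{4}$$

**Output.** Return $Z=R_\tau Z_0+S_\tau N$.

If the bracket in (4) were simply $\xi_j$, the backward pass would essentially retrace the forward pass. The term $b\zeta_j$ pushes the process away from acceptance. Resampling the one direction $\Pi_j$ lets us control the net effect of all these pushes.

**Theorem 1.** *Let $\kappa\ge1$, $D>0$ and $\epsilon>0$. There are parameters $\tau,b,T,\eta$ and constants $C,n_0$, depending only on $\kappa,D,\epsilon$, such that the following holds for $n\ge n_0$. The attack makes at most $Cn^2$ queries. For every measurable $\varphi:\mathbb R^n\to[0,1]$ and every $\mu$ with $W(\mu,\gamma)^2\le nD$, its output on input $Y\sim\mu$ satisfies*
$$E\varphi(Z)\le\alpha+\epsilon,\tag{5}$$
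$$E\|Z-Y\|^2\le4W(\mu,\gamma)^2+n(\epsilon+C\alpha),\tag{6}$$
*where $\alpha=\int\varphi\,d\gamma$.*

### 2.2 Analysis of the Attack

Below, $n$ is large, and $O(\cdot)$ hides constants that depend only on $\kappa$, $D$ and the four parameters. Note that $h$ is of order $n^{-2}$, that $m=O(n^2)$, and that
$$mh\le T+1,\qquad \|R\|\le1,\qquad \|S\|^2\le2h,\qquad \|S^2-2hI\|\le2\kappa h^2 .$$

We need two lemmas, both proved in the Appendix. The first concerns the backward drift $s_j=E[\xi_j\mid Y_{j+1}]$ of the forward chain. The attacker does not know this drift; it appears only in the analysis.

**Lemma 1.**

*(i) Given $(Y,Y_{j+1})$, the vector $\xi_j$ has law $\mathcal N(p_j,I-M_j^2)$, where $E\|p_j\|^2=O(1/n)$. In particular, $E\|s_j\|^2=O(1/n)$.*

*(ii) For $1\le j<m$, the vector $\Delta_j=Rs_{j-1}-s_j$ satisfies $E[\Delta_j\mid Y_{j+1}]=0$. Moreover, $\sum_jE\|\Delta_j\|^2=O(1/n)$.*

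*(iii) $\sum_{i=j}^{m-1}E\|s_i\|^2\le2\mathcal D(\mu_{t_j}\|\gamma)$.*

The second lemma says that a smoothed detector responds to one round essentially through the mean of the increment.

**Lemma 2.** *Let $g(x)=Ef(Ax+N)$, where $f:\mathbb R^n\to[0,1]$ is measurable and $\|A\|\le\delta\le1$. Let $v=E[Ng(N)]$, and let $Q$ be an orthogonal projection. Let $\xi,\zeta,N'$ be independent, where $\xi\sim\mathcal N(p,I-M^2)$ with $M$ symmetric, and $\zeta=\chi H$ for a sign $\chi\in\{\pm1\}$ that may depend on $H$. Put*
$$\tilde\xi=Q(a\xi+b\zeta)+(I-Q)N',\qquad r^2=\|p\|^2+\operatorname{tr}M^2 .$$
*Then*
$$\big|Eg(\tilde\xi)-Eg(N)-\langle v,E\tilde\xi\rangle\big|\le\delta^3+\delta^2(r+r^2).$$

*Proof of Theorem 1.* Write $W=W(\mu,\gamma)$. Let $\mathcal F_j$ be the $\sigma$-field generated by $Y_j,\dots,Y_m$, by $Z_m$, and by the fresh vectors and detector answers of rounds $m-1,\dots,j$. These rounds use the forward chain only through $Y_j,\dots,Y_m$, and $Z_j,w_j$ are $\mathcal F_j$-measurable.

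By the Markov property, $\zeta_j$, $N_j$ and $(Y,Y_0,\dots,Y_j)$ are independent given $\mathcal F_{j+1}$, and the conditional law of the last depends only on $Y_{j+1}$. Thus $E[\xi_j\mid\mathcal F_{j+1}]=s_j$ and $E[\Delta_j\mid\mathcal F_{j+1}]=0$. Since $\Pi_j$ is $\mathcal F_{j+1}$-measurable and has rank at most one, Lemma 1(i) gives
$$E\|\Pi_j\xi_j\|^2\le1+E\|p_j\|^2\le2.\tag{7}$$

*Step 1: the acceptance probability.* Define
$$F_t(z)=E\varphi(R_tz+S_tN),\qquad \alpha_j=EF_{t_j}(Z_j).$$
Then $\alpha_m=\alpha$ and $\alpha_0=E\varphi(Z)$.

Condition on $\mathcal F_{j+1}$, and put $g_j(x)=F_{t_j}(RZ_{j+1}+Sx)$. By (2), this function has the form required in Lemma 2, with $A=SR_{t_j}S_{t_j}^{-1}$. Write $R_{t_j}SN+S_{t_j}N'=S_{t_{j+1}}G$. Then $G$ is standard Gaussian and $E[N\mid G]=M_jG$. Therefore $Eg_j(N)=F_{t_{j+1}}(Z_{j+1})$, and
$$v_j:=E[Ng_j(N)]=M_jE\big[G\,\varphi(R_{t_{j+1}}Z_{j+1}+S_{t_{j+1}}G)\big].$$
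The vector $G_j$ is also standard Gaussian, with $E[H_j\mid G_j]=B_jG_j$. It follows that $E[\zeta_j\mid\mathcal F_{j+1}]=-2v_j/\delta$. Define
$$d_j=-bQ_jE[\zeta_j\mid\mathcal F_{j+1}]=LQ_jv_j .$$
Since $\zeta_j=\pm H_j$, we have $\|d_j\|\le1$.

Apply Lemma 2 given $(Y,\mathcal F_{j+1})$, and take expectations. Here $Er^2=O(1/n)$, so the mean error is $O(n^{-5/2})$. Multiplying by $L$ gives
$$L(\alpha_j-\alpha_{j+1})=E\big[a\langle d_j,s_j\rangle-\|d_j\|^2\big]+O(n^{-3/2}).$$
Summing over the rounds, we obtain, uniformly in $j$,
$$L(\alpha_j-\alpha)=\sum_{i\ge j}E\big[a\langle d_i,s_i\rangle-\|d_i\|^2\big]+O(\sqrt n).\tag{8}$$
Each summand is at most $E\|s_i\|^2/4$. By Lemma 1(iii) and (1),
$$E\varphi(Z)\le\alpha+\frac{D}{4\tau\eta}+O(n^{-1/2}).\tag{9}$$

Identity (8) also limits how much pushing takes place. Since $d_i=Q_id_i$ and $\|aQ_is_i-d_i\|^2\ge0$,
$$a\langle d_i,s_i\rangle\le\|Q_is_i\|^2-\big[a\langle d_i,s_i\rangle-\|d_i\|^2\big].$$
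Summing, and using (8) together with $\alpha_j\ge0$, we get
$$\sum_{i\ge j}aE\langle d_i,s_i\rangle\le\sum_{i\ge j}E\|Q_is_i\|^2+L\alpha+O(\sqrt n).\tag{10}$$

*Step 2: the displacement.* By (3) and (4),
$$w_j=Rw_{j+1}+Se_j,\qquad e_j=\Pi_j(a\xi_j-N_j)-bQ_j\zeta_j .$$
The projection was chosen so that $Q_jSRw_{j+1}=0$. The push $\zeta_j$ therefore drops out of the cross term, and
$$E\langle Rw_{j+1},Se_j\rangle=aE\langle SRw_{j+1},s_j\rangle=:\Gamma_j .$$
By (7), $E\|e_j\|^2\le b^2n+3$. Hence
$$E\|w_j\|^2\le E\|w_{j+1}\|^2+2\Gamma_j+2h(b^2n+3).\tag{11}$$

We now bound $\Gamma_j$. We have $\Gamma_{m-1}=0$. For $j\ge1$,
$$\Gamma_{j-1}=aE\langle Sw_j,Rs_{j-1}\rangle=aE\langle SRw_{j+1}+S^2e_j,\;s_j+\Delta_j\rangle .$$
Given $\mathcal F_{j+1}$, the vector $e_j$ has mean $a\Pi_js_j+d_j$, while $\Delta_j$ is centered and independent of $(N_j,\zeta_j)$. Thus
$$\Gamma_{j-1}-\Gamma_j=aE\langle S^2(a\Pi_js_j+d_j),s_j\rangle+a^2E\langle S^2\Pi_j\xi_j,\Delta_j\rangle .$$
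Replacing $S^2$ by $2hI$ in the first term costs $O(h^2)$. Using (7) in the second term gives
$$\Gamma_{j-1}-\Gamma_j\le2h\Big(E\|\Pi_js_j\|^2+aE\langle d_j,s_j\rangle+\sqrt{2E\|\Delta_j\|^2}+O(h)\Big).$$

By Lemma 1(ii) and the Cauchy–Schwarz inequality, the square roots sum to $O(\sqrt{m/n})=O(\sqrt n)$. Sum over the rounds and apply (10). The terms $\|\Pi_is_i\|^2$ and $\|Q_is_i\|^2$ add up to $\|s_i\|^2$, so Lemma 1(iii) yields
$$\Gamma_j\le2h\big[2\mathcal D(\mu_{t_{j+1}}\|\gamma)+L\alpha+O(\sqrt n)\big].$$
Insert this bound in (11) and sum over $j$. Since the divergence is non-increasing in $t$, (1) gives
$$
\begin{aligned}
E\|w_0\|^2&\le8\int_\tau^\infty\mathcal D(\mu_t\|\gamma)\,dt+n(T+1)(4\eta\alpha+2b^2)+O(\sqrt n)\\
&\le4W^2+n(T+1)(4\eta\alpha+2b^2)+O(\sqrt n).
\end{aligned}\tag{12}
$$

*Step 3: choice of the parameters.* Let $N$ and $N'$ be the noise vectors used to form $Y_0$ and $Z$. By (3),
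$$Z-Y+R_\tau w_0=(aR_{2\tau}-I)Y+aR_\tau S_\tau N+S_\tau N'-R_\tau R^m(aY_m-Z_m).$$
Both $E\|Y\|^2$ and $E\|Y_m\|^2$ are at most $n(1+\sqrt D)^2$. The root-mean-square norm of the right side is therefore at most $\epsilon_1\sqrt n$, where
$$\epsilon_1=(b^2+2\kappa\tau+2e^{-T})(1+\sqrt D)+2\sqrt\tau .$$
Consequently,
$$E\|Z-Y\|^2\le(1+\epsilon_1)E\|w_0\|^2+n(\epsilon_1+\epsilon_1^2).$$
Choose $T$ large and $\tau$ small, and then $b$ small, so that $\epsilon_1\le1$ and $(4D+2)\epsilon_1+4(T+1)b^2\le\epsilon/2$. Finally, take $\eta=D/(\tau\epsilon)$. For large $n$, (9) gives (5), and (12) gives (6) with any $C\ge8(T+1)\eta$. Enlarging $C$ ensures that $m\le Cn^2$. ∎

## 3 Discussion

### 3.1 Complexity of the Attack

For diagonal $\Sigma$, each round uses one query and $O(n)$ arithmetic operations and Gaussian samples. The running time is thus $O(n^3)$, regardless of the key length and of the detector's complexity. In particular, no cryptographic assumption can circumvent Theorem 1. The constant $C$ produced by the proof is large, and we have not tried to make it practical.

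### 3.2 Other Covertext Models

Theorem 1 uses the embedder only through $W(\mu,\gamma)$. Suppose, as in [1], that the covertext is white with an unknown variance $\sigma^2$, and that the false-positive probability vanishes for every variance. An attacker who uses a nominal variance $\hat\sigma^2$ obtains the same guarantee, with $4D_e$ replaced by $4(\sqrt{D_e}+|\sigma-\hat\sigma|)^2$.

Suppose instead that $X=\Psi(N)$ for a known bijection $\Psi$, where $\Psi$ and $\Psi^{-1}$ have Lipschitz constants $\ell_1$ and $\ell_2$. Attacking $\varphi\circ\Psi$ from the point $\Psi^{-1}(Y)$ gives the guarantee with $4(\ell_1\ell_2)^2D_e$.

### 3.3 Generative Watermarks

There is no conflict with the secure scheme of [14]. Given the key, the law of its marked signals is far from $\gamma$ in Wasserstein distance. Theorem 1 shows that this feature is necessary, so that kind of security cannot be carried over to imperceptible marking of a Gaussian covertext.

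## 4 Attacks Under a Strict Distortion Constraint

We say that an attack has *distortion level* $D_a$ if $\|Z-Y\|^2\le nD_a$ always holds. This is the form of the constraint used in [1] and [3].

**Theorem 2.** *Let $D_a>4D_e$ and $\epsilon>0$. There is an attack of distortion level $D_a$, with $O(n^2)$ queries and depending only on $n,\Sigma,\kappa,D_e,D_a,\epsilon$, such that every sequence of systems with $P_{fp}\to0$ has*
$$\liminf_{n\to\infty}P_{fn}\ge1-\epsilon .$$

*Proof.* Choose $D$ and $D'$ with $4D_e<4D<D'<D_a$, and an integer $J$ with $(D'/D_a)^J\le\epsilon/2$. Then choose $\epsilon'>0$ with $J\epsilon'\le\epsilon/2$ and $4D+2\epsilon'\le D'$.

Run the attack of Theorem 1, for the values $D$ and $\epsilon'$, independently $J$ times on $Y$. Output the first result within distortion $nD_a$ of $Y$. If there is none, output $Y$.

Let $\alpha(k)=\int\varphi_k\,d\gamma$. By Markov's inequality, $C\alpha(K)\le\epsilon'$ with probability tending to one. Fix such a key $k$. Let $\mathcal B$ be the set of inputs $y$ on which a single run has $E\|Z-y\|^2>nD'$, and let $p=\Pr\{Y\in\mathcal B\mid K=k\}$.

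Suppose that $p>0$. Given $Y\in\mathcal B$, the law $\nu$ of $X$ satisfies $\mathcal D(\nu\|\gamma)\le\ln(1/p)$. Talagrand's inequality [21] states that $W(\nu,\gamma)^2\le2\mathcal D(\nu\|\gamma)$ when $\Sigma\preceq I$. The conditional law $\mu'$ of $Y$ therefore satisfies
$$W(\mu',\gamma)\le\sqrt{nD_e}+\sqrt{2\ln(1/p)} .$$
The attack does not depend on the input law. If the right side were at most $\sqrt{nD}$, then (6) applied to $\mu'$ would give mean distortion at most $nD'$, contradicting the definition of $\mathcal B$. Hence
$$p\le\exp\{-n(\sqrt D-\sqrt{D_e})^2/2\}.$$

For $y\notin\mathcal B$, Markov's inequality shows that all $J$ runs exceed the distortion limit with probability at most $(D'/D_a)^J$. By (5) and a union bound over the runs, the output is accepted with probability at most
$$J(\alpha(k)+\epsilon')+p+(D'/D_a)^J .$$
Averaging over the key gives $1-P_{fn}\le\epsilon+o(1)$. ∎

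Theorem 2 also applies to systems that embed one of $M$ equiprobable messages, with $M\to\infty$, when the attacker can query the decoder. If decoding is reliable without an attack, one query at $Y$ reveals the message with probability tending to one. Regard the message as part of the key, and regard "the decoder outputs this message" as acceptance. Then $P_{fp}\le1/M$, and the theorem applies. The watermarking capacity under decoder access is therefore zero for $D_a>4D_e$. Without access, and with $\Sigma=I$, it is positive for all $D_a<(1+\sqrt{D_e})^2$ [3].

## 5 Limits on All Attacks

### 5.1 The Distortion

The following construction is a form of quantization index modulation [22]. We include it to show how close Theorem 2 is to the best possible.

**Theorem 3.** *Let $0<D_a<D_e$. There are systems with*
$$P_{fp}\le\exp\Big\{-\frac n2\ln\frac{D_e}{D_a}+o(n)\Big\}$$
*and $P_{fn}=0$ against every attack of distortion level $D_a$, even one that knows the key.*

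*Proof.* By Rogers' theorem [23], there are lattices $\Lambda\subset\mathbb R^n$ with covering density $e^{o(n)}$. Scale $\Lambda$ to have covering radius $\sqrt{nD_e}$, and let $K$ be uniform on a fundamental cell. The embedder outputs a nearest point of $\Lambda+K$. The detector accepts all points within distance $\sqrt{nD_a}$ of $\Lambda+K$, so $P_{fn}=0$.

A fixed point is accepted with probability at most the volume of a ball of radius $\sqrt{nD_a}$ divided by the volume of the cell. This ratio equals $e^{o(n)}(D_a/D_e)^{n/2}$. ∎

### 5.2 The Number of Queries

We next use a correlation detector with a randomized threshold. This countermeasure, and the idea of measuring its leakage per query, are due to Linnartz and van Dijk [5]. The proof below covers all adaptive attacks.

**Theorem 4.** *Let $\Sigma=I$ and $D_e>0$. There are systems with exponentially small $P_{fp}$ such that every $q$-query attack of distortion level $D_a\le1$ has*
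$$P_{fn}\le C'\Big(\frac1n+\frac q{n^2}\Big),$$
*where $C'$ depends only on $D_e$.*

*Proof.* Let the key be $U\sim\mathcal N(0,\frac{D_e}2I)$. Set $Y=X+U$ if $\|U\|^2\le nD_e$, and $Y=X$ otherwise. The second case has exponentially small probability, so we may analyze $Y=X+U$. Given $Y$, the key then has law $\mathcal N(\beta Y,\beta I)$, where $\beta=D_e/(2+D_e)$.

Let $\rho=\beta\sqrt{D_e}/6$. Set $\varphi_u(0)=0$ and, for $z\ne0$,
$$\varphi_u(z)=\sin^2\Big(\frac\pi2\Big[\frac{\langle z,u\rangle}{\rho\sqrt n\,\|z\|}-1\Big]_0^1\Big),$$
where $[\,\cdot\,]_0^1$ denotes clipping to $[0,1]$. The Gaussian tail bound gives $P_{fp}\le e^{-n\rho^2/D_e}$.

Fix a query $z\ne0$ and write $p(u)=\varphi_u(z)$. Both $p$ and $1-p$ are log-concave in $u$, and
$$\|\nabla p\|^2\le\frac{\pi^2p(1-p)}{\rho^2n}.$$
Given $Y$, the attacker's randomness and all earlier answers, the density of $U$ is therefore a Gaussian density of covariance $\beta I$ multiplied by a log-concave function. For such a law, the Brascamp–Lieb inequality [24] gives $\operatorname{Var}p(U)\le\beta E\|\nabla p(U)\|^2$.

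Let $\bar p=Ep(U)$ under this law. Bounding divergence by $\chi^2$-divergence, and using the concavity of $p(1-p)$, we find that the next answer carries at most
$$\frac{\operatorname{Var}p(U)}{\bar p(1-\bar p)}\le\frac{\pi^2\beta}{\rho^2n}$$
nats about $U$. If $\bar p\in\{0,1\}$, it carries none. By the chain rule,
$$I(U;Z\mid Y)\le\frac{q\pi^2\beta}{\rho^2n}.$$

Let $\mathcal E$ be the event that $\langle Z,U\rangle\le2\rho\sqrt n\|Z\|$. Outside $\mathcal E$ the detector accepts with certainty. Consider the auxiliary law under which $U$ and $Z$ are independent given $Y$, with the same conditional marginals.

Except with exponentially small probability, $\|Y\|^2\ge n(1+D_e/4)$. In that case, $\|Z-Y\|^2\le n$ implies that $Z\ne0$ and
$$\frac{\langle Z,Y\rangle}{\|Z\|}\ge\sqrt{\|Y\|^2-n}\ge\frac{\sqrt{nD_e}}2 .$$
Under the auxiliary law, given $(Y,Z)$, the variable $\langle Z,U\rangle/\|Z\|$ is then Gaussian with variance $\beta$ and mean at least $3\rho\sqrt n$. Thus, for large $n$, the event $\mathcal E$ has auxiliary probability at most $e^{-cn}$, where $c>0$ depends only on $D_e$.

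The divergence of the true law from the auxiliary law is $I(U;Z\mid Y)$. Data processing therefore gives
$$cn\Pr\{\mathcal E\}\le I(U;Z\mid Y)+\ln2,$$
which proves the theorem. ∎

### 5.3 Discussion

Let $D^*(\lambda)$ be the supremum of the distortion levels at which some sequence of systems, with $P_{fp}\le e^{-n\lambda}$ for large $n$, has $P_{fn}\to0$ against all attacks with polynomially many queries. Theorems 2 and 3 give
$$D_e\,e^{-2\lambda}\le D^*(\lambda)\le4D_e\qquad\text{for every }\lambda>0 .$$
For small $\lambda$, the two sides differ by about 6 dB. The lower bound needs no secrecy, and neither bound improves with the covertext power. For a white covertext and $4D_e<D_a\le1$, Theorems 2 and 4 show that the number of queries needed to break the best system is exactly of order $n^2$.

We have not determined the limit of $D^*(\lambda)/D_e$ as $\lambda\to0$, which lies in $[1,4]$. General non-Gaussian covertexts also remain open. Finally, our detector does not remember past queries. Theorem 2 shows that, in the Gaussian model, protection beyond $4D_e$ requires a change in the access rules, such as rationing queries or using a detector that monitors its query history [25].

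## Appendix

*Proof of Lemma 1.* Given $Y=y$, the forward chain is Gaussian with mean linear in $y$, and its law does not depend on $\mu$. We may therefore compute laws conditional on $Y$ by assuming that $Y\sim\gamma$.

In that case the chain is stationary and reversible. The vectors $Y_{j+1},\xi_j,\dots,\xi_0$ and $\xi_*=S_\tau^{-1}(Y-R_\tau Y_0)$ are independent, and all but the first are standard Gaussian. Define $V_j$ by
$$S_{t_{j+1}}V_j=Y-R_{t_{j+1}}Y_{j+1}=\sum_{i\le j}R_{t_i}S\xi_i+S_\tau\xi_* .$$
Then $V_j$ is standard Gaussian. Its covariance with $\xi_j$ is $M_j$, and its covariance with $\xi_{j-1}$ is $R^{-1}M_j$. Gaussian conditioning shows that, given $(Y,Y_{j+1})$,
$$\xi_j\sim\mathcal N(M_jV_j,\,I-M_j^2),\qquad E[R\xi_{j-1}\mid Y,Y_{j+1}]=M_jV_j.\tag{A-1}$$

Now return to a general $\mu$, for which (A-1) still holds. With $t=t_{j+1}$, write $Y_{j+1}=R_tY+S_tN$. Then
$$V_j=(I-R_t^2)^{1/2}\Sigma^{-1/2}Y-R_tN,$$
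so $E\|V_j\|^2\le\kappa E\|Y\|^2+n=O(n)$. Together with (2), this proves (i), with $p_j=M_jV_j$.

Averaging (A-1) over $Y$ and using the Markov property gives $E[Rs_{j-1}\mid Y_{j+1}]=s_j$. Hence
$$E\|\Delta_j\|^2=E\|Rs_{j-1}\|^2-E\|s_j\|^2\le E\|s_{j-1}\|^2-E\|s_j\|^2 .$$
The sum telescopes to at most $E\|s_0\|^2=O(1/n)$, which proves (ii).

For (iii), expand the divergence between the law of $(Y_i,Y_{i+1})$ and its stationary counterpart by the chain rule, in both orders. This gives
$$\mathcal D(\mu_{t_i}\|\gamma)-\mathcal D(\mu_{t_{i+1}}\|\gamma)=E\,\mathcal D\big(P_{\xi_i|Y_{i+1}}\,\|\,\mathcal N(0,I)\big)\ge\tfrac12E\|s_i\|^2,$$
because a law with mean $s$ has divergence at least $\|s\|^2/2$ from $\mathcal N(0,I)$. Summing over $i\ge j$ completes the proof. ∎

*Proof of Lemma 2.* For a unit vector $u$,
$$\partial_u^2\,Ef(x+N)=E\big[f(x+N)(\langle u,N\rangle^2-1)\big]\in[-1,1].$$
Thus $\|\nabla^2g\|\le\delta^2$. The same bound holds for $g_1(x)=Eg(x+bQH)$.

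We first replace $\zeta$ by $H$. Fix $x$, and split $\psi(H)=g(x+bQH)$ into its even and odd parts $\psi_e$ and $\psi_o$. Since $\psi(\chi H)=\psi_e(H)+\chi\psi_o(H)$,
$$E\psi(\zeta)=g_1(x)+E[\chi\psi_o(H)].$$

We have $\psi(H)=E[f(Ax+V)\mid H]$, where $V=bAQH+N$. After rotating $H$ and whitening $V$ in suitable coordinates, $(H,V)$ consists of independent pairs of standard Gaussian variables with correlations at most $\delta$. By Mehler's formula, conditional expectation given $H$ multiplies each Hermite coefficient of degree $k$ by a factor of magnitude at most $\delta^k$.

As $|f|\le1$, the part of $\psi$ of degree at least three has $L^2$ norm at most $\delta^3$. The part of degree one is $b\langle\nabla g_1(x),QH\rangle$. Therefore
$$\big|Eg(x+bQ\zeta)-g_1(x)-b\langle\nabla g_1(x),QE\zeta\rangle\big|\le\delta^3.\tag{A-2}$$

We next replace $\xi$ by a standard Gaussian vector. Put
$$X_1=aQ\xi+(I-Q)N',\qquad X_2=X_1+aQ(MN''-p).$$
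Then $X_2+bQH$ is standard Gaussian. Hence $Eg_1(X_2)=Eg(N)$, and Gaussian integration by parts gives $E\nabla g_1(X_2)=v$.

Apply Taylor's formula twice. Adding the independent centered vector $aQMN''$ to $X_1$ changes the mean of $g_1$ by at most $\delta^2\operatorname{tr}(M^2)/2$. The resulting vector is $X_2+aQp$, and expanding around $X_2$ leaves a remainder of at most $\delta^2\|p\|^2/2$. Thus
$$\big|Eg_1(X_1)-Eg(N)-a\langle v,Qp\rangle\big|\le\delta^2r^2/2 .$$
The Hessian bound also gives
$$\|E\nabla g_1(X_1)-v\|\le\delta^2E\|X_1-X_2\|\le\delta^2r .$$
Finally, $\|E\zeta\|\le1$. Averaging (A-2) over $x=X_1$ and inserting the last two bounds proves the lemma. ∎
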